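\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\MinA}{\mathrm{MinA}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The MinA condition and stability of conformal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study tori with almost non-negative scalar curvature which are conformal to metrics of bounded geometry. In dimension three we prove the Gromov--Sormani stability conjecture in this class: a diameter bound and a lower bound on the area of closed minimal surfaces imply volume preserving intrinsic flat subconvergence to a flat torus, with no assumption on the conformal factor. In every higher dimension, intrinsic flat convergence still holds when the volumes are bounded, but volume can be lost. We also find the optimal exponent in a theorem of Chu and Lee.
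\end{abstract}

\maketitle

\section{Introduction}

A lower bound on scalar curvature gives little local control of a metric, but it has strong global consequences. By Schoen--Yau \cite{SY} and Gromov--Lawson \cite{GL}, a metric on $\mathbb{T}^n$ with non-negative scalar curvature is flat. Gromov \cite{Gromov} asked whether this rigidity is stable. One obstruction is that a large bubble can be attached to a torus through a thin neck. Such a neck contains a small minimal hypersurface, which leads to the invariant
\[
\MinA(M,g)=\inf\{\mathrm{Area}_g(\Sigma):\Sigma\text{ is a closed embedded minimal hypersurface}\}.
\]
For $n\geq8$ we allow $\Sigma$ the usual singular set of dimension at most $n-8$. Sormani \cite[Conjecture 7.1]{Sormani} gave Gromov's question the following form. If metrics $g_i$ on $\mathbb{T}^3$ have $R(g_i)\geq-1/i$, bounded volume and diameter, and $\MinA$ bounded below, then a subsequence should converge to a flat torus in the volume preserving intrinsic flat sense. This means that the intrinsic flat distance of Sormani--Wenger \cite{SW} tends to zero and the volumes converge.

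Stability is known for $C^0$ convergent sequences \cite{Gromov,Bamler,BG}, for certain warped products \cite{AHPPW} and graphs \cite{CKP}, and under a lower bound on the entropy \cite{LNN} or the Ricci curvature \cite{HKMPR,BX}, each in a suitable topology. On the other hand, the drawstrings of Kazaras--Xu \cite{KX} show that the conjecture is false without some further restriction on the metrics.

A natural restriction is to control the conformal class. Allen \cite{Allen} treated metrics conformal to flat tori, assuming a power-type uniform integrability of the volume forms. Chu--Lee \cite{ChuLee} treated $g_i=u_i^{4/(n-2)}h_i$ with $h_i$ as in (i) below, assuming that the diameters are bounded and that $u_i$ is bounded in $L^{p_0}$ for some $p_0>\frac n2+\frac{2n(n+4)}{(n-2)(n+2)}$. In these papers, and in the related work \cite{ATW}, the integrability hypothesis takes the place of the MinA condition and forbids concentration of volume from the outset. To our knowledge it was not known whether the MinA condition itself suffices. We answer this in all dimensions.

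\begin{thm}\label{main}
Let $M_i$ be diffeomorphic to $\mathbb{T}^n$, $n\geq3$, and let $g_i=u_i^{\frac4{n-2}}h_i$ be metrics on $M_i$. Assume that for some $\Lambda>0$ and $\delta_i\to0$,
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] $|\Ric(h_i)|_{h_i}+(\mathrm{inj}(M_i,h_i))^{-1}+\diam(M_i,h_i)\leq\Lambda$;
\item[(ii)] $\diam(M_i,g_i)\leq\Lambda$;
\item[(iii)] $\MinA(M_i,g_i)\geq\Lambda^{-1}$;
\item[(iv)] $R(g_i)\geq-\delta_i$.
\end{enumerate}
If $n=3$, then a subsequence of $(M_i,g_i)$ converges to a flat torus in the volume preserving intrinsic flat sense. If $n\geq4$ and $\Vol(M_i,g_i)\leq\Lambda$, then a subsequence converges to a flat torus in the intrinsic flat sense.
\end{thm}

\begin{rem}
For $n=3$ nothing is assumed about $u_i$ or about the volume of $g_i$. By \cite{KX}, condition (i) cannot be omitted.
\end{rem}

The difference between the two conclusions is real.

\begin{thm}\label{example}
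For every $n\geq4$ there are metrics $g_i$ on $\R^n/\mathbb{Z}^n$, conformal to the standard flat metric, which satisfy {\rm(i)--(iv)}, have volume $2$, and whose distance functions converge uniformly to the standard one. No subsequence converges to a flat torus in the volume preserving intrinsic flat sense.
\end{thm}

If we assume integrability instead of the MinA condition, we obtain the main theorems of \cite{ChuLee} with the optimal exponent.

\begin{thm}\label{integrable}
In the setting of Theorem \ref{main}, assume {\rm(i)}, {\rm(iv)}, $\Vol(M_i,g_i)\geq\Lambda^{-1}$, and one of the following:
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(a)] condition {\rm(ii)} holds and $u_i^{2n/(n-2)}$ is uniformly integrable on $(M_i,h_i)$;
\item[(b)] $\|u_i\|_{L^{p_0}(M_i,h_i)}\leq\Lambda$ for some $p_0>\frac{2n}{n-2}$.
\end{enumerate}
Then a subsequence converges to a flat torus in the volume preserving intrinsic flat sense. In case {\rm(b)} it also converges in the measured Gromov--Hausdorff sense, and, modulo diffeomorphisms, in $L^q$ for all $q<\frac{n-2}4p_0$.
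\end{thm}

\begin{rem}
The value $p_0=\frac{2n}{n-2}$ is not allowed, even together with (ii). For $n\geq4$ this follows from Theorem \ref{example}. In any dimension it is shown by the usual spherical bubble $u=1+\zeta(x)(\sigma/(\sigma^2+|x|^2))^{(n-2)/2}$ on a flat torus, where $\zeta$ is a cutoff function and $\sigma\to0$.
\end{rem}

Unlike \cite{ChuLee}, we use no geometric flow. Elliptic estimates show that $g_i$ is nearly flat outside a set $U_i$ with small boundary area, and the problem is to bound the volume of $U_i$. The MinA condition lets us peel $U_i$ away through nested sets whose failure to minimize area is recorded by a measure of small mass. In dimension three, a ball carrying little of this measure is swept out by stable surfaces, and we show that this forces higher integrability of the conformal factor there. The remaining balls are controlled by the diameter bound.

Several ingredients are borrowed. That a region without minimal hypersurfaces can be shrunk efficiently is a theme of \cite{GromovPS,CL}; we implement it with Edmonds' greedy algorithm \cite{Edmonds}. Our stable surfaces are $\mu$-bubbles \cite{GromovFour}, their curvature is estimated by Pogorelov's method \cite{Pogorelov}, and scales are counted as in the quantitative stratification of Cheeger--Naber \cite{CN}. Section \ref{sec:estimates} contains the elliptic estimates and Section \ref{sec:volume} the volume estimate. Theorems \ref{main} and \ref{integrable} are proved in Section \ref{sec:stability}, and Theorem \ref{example} in Section \ref{sec:example}.

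\section{A-priori estimates for the conformal factor}\label{sec:estimates}

Let $(M^n,h)$ be a closed connected manifold with
\[
{\bf(A)}:\qquad |\Ric(h)|_h\leq\Lambda,\qquad \diam(M,h)\leq\Lambda,\qquad \mathrm{inj}(M,h)\geq\Lambda^{-1}.
\]
We write $g=u^{\frac4{n-2}}h=w^2h$ and $\omega=\log w$, and assume
\[
{\bf(B)}:\qquad \diam(M,g)\leq\Lambda,\qquad R_g\geq-\delta\geq-1.
\]
Balls, derivatives, integrals, and volumes or areas $|\cdot|$ refer to $h$ unless otherwise indicated. Positive constants $c,C$ depend only on $n$ and $\Lambda$. By Anderson \cite{Anderson}, the $W^{2,p}$ harmonic radius of $h$ is bounded below for every $p<\infty$. We fix $r_0(n,\Lambda)>0$ much smaller than the harmonic radius (for $p=2n$) and the injectivity radius, and such that $|B(x,r_0)|\leq|M|/8$. On balls of radius at most $r_0$, the Poincar\'e, isoperimetric and weak Harnack inequalities hold with uniform constants.

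The conformal change formula is
\begin{equation}\label{conf}
2(n-1)\Delta\omega+(n-1)(n-2)|\nabla\omega|^2=R_h-R_gw^2 .
\end{equation}
With $V=C+\delta w^2$ it gives
\begin{equation}\label{super}
\Delta\omega+\tfrac12|\nabla\omega|^2\leq V,\qquad \Delta u\leq Vu.
\end{equation}
For $B=B(x,r)$ we put
\[
m(B)=m(x,r)=\inf_Bw,\qquad s(B)=s(x,r)=r\,m(x,r).
\]
Thus $s(B)$ measures the size of $B$ in the metric $g$.

\subsection{Local estimates}
We combine Moser's logarithmic estimate, used in this context in \cite{Allen,ChuLee}, with a Hardy-type inequality coming from the diameter bound.

\begin{lma}\label{local}
There is $\delta_0(n,\Lambda)>0$ such that if $\delta\leq\delta_0$, then for every $B=B(x,r)$ with $r\leq r_0$,
\begin{gather}
s(B)\leq\int_0^{r_0}m(x,t)\,dt\leq\Lambda,\label{depth}\\
\fint_B\left(|\omega-\log m(B)|^2+r^2|\nabla\omega|^2+r^2w^2\right)\leq C.\label{log}
\end{gather}
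\end{lma}

\begin{proof}
A path from $x$ to $\de B(x,r_0)$ has $g$-length at least $\int_0^{r_0}m(x,t)\,dt$, and $m(x,t)$ is non-increasing in $t$. This proves \eqref{depth}.

Let $m=m(B)$ and $K_0>1$. The function $v=\min(u,(K_0m)^{(n-2)/2})$ satisfies $\Delta v\leq(C+\delta K_0^2m^2)v$ weakly. If $\delta K_0^2\leq1$, the coefficient is at most $Cr^{-2}$ by \eqref{depth}. The weak Harnack inequality \cite[Theorem 8.18]{GT} then gives $\fint_Bv\leq Cm^{(n-2)/2}$, with $C$ independent of $K_0$. Fixing $K_0$ large and then $\delta_0$ small, we get
\begin{equation}\label{half}
w\leq K_0m(B)\quad\text{on at least half of }B.
\end{equation}

Let $\eta\in C^1(M)$ and $\lambda\geq\Lambda/r_0$. By \eqref{depth} and \eqref{half}, $w\leq K_0\lambda$ on half of every ball of radius $\Lambda/\lambda$. Take a $1$-Lipschitz function $\chi$ which is supported in $[0,3]$ and equals $1$ on $[1,2]$. Then $f=\eta\,\chi(\omega-\log(K_0\lambda))$ vanishes on half of every such ball, so $\lambda^2\int f^2\leq C\int|\nabla f|^2$ by the Poincar\'e inequality. Summing over $\lambda=e^k\Lambda/r_0$, $k\geq0$, we obtain
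\[
\int_M\eta^2w^2\leq C\int_M\left(\eta^2+|\nabla\eta|^2+\eta^2|\nabla\omega|^2\right).
\]
On the other hand, testing \eqref{super} with $\eta^2$ gives
\[
\int_M\eta^2|\nabla\omega|^2\leq C\int_M\left(\eta^2+|\nabla\eta|^2+\delta\eta^2w^2\right).
\]
After decreasing $\delta_0$, these imply $\int\eta^2(w^2+|\nabla\omega|^2)\leq C\int(\eta^2+|\nabla\eta|^2)$. A cutoff function $\eta$ now bounds the last two terms in \eqref{log}. The first is bounded by \eqref{half} and the Poincar\'e inequality.
\end{proof}

From now on $\delta\leq\delta_0$.

\begin{lma}\label{spheres}
If $B(x,r)\subset B(y,ar)$ and $ar\leq r_0$, then
\begin{equation}\label{doubling}
m(y,ar)\leq m(x,r)\leq C(a)\,m(y,ar).
\end{equation}
If $n=3$ and $r\leq r_0$, then for $t$ in a subset of $(r/2,r)$ of measure at least $r/4$,
\begin{equation}\label{goodsphere}
\int_{\de B(x,t)}w^8\leq Cr^2m(x,r)^8.
\end{equation}
\end{lma}

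\begin{proof}
By \eqref{log}, $\log m(x,r)\leq\fint_{B(x,r)}\omega\leq\log m(y,ar)+C(a)$. This gives \eqref{doubling}. If $n=3$, the sectional curvature of $h$ is bounded, so after decreasing $r_0$ the spheres $\de B(x,t)$ are uniformly bi-Lipschitz to round spheres. By \eqref{log} and Fubini's theorem, for $t$ in a set of the stated measure, $\omega-\log m(x,r)$ has bounded scale invariant $W^{1,2}$ norm on $\de B(x,t)$. Trudinger's inequality on the two-sphere gives \eqref{goodsphere}.
\end{proof}

\subsection{The limit metric}

\begin{prop}\label{limit}
Suppose that $M$ admits no metric of positive scalar curvature, and that $h_i$ and $g_i=w_i^2h_i$ satisfy {\bf(A)} and {\bf(B)} with $\delta=\delta_i\to0$. After passing to a subsequence and pulling back by diffeomorphisms, we can write
\[
g_i=c_i^2e^{2f_i}\bar h_i,
\]
where $c_i\in(0,C]$ are constants, $\bar h_i$ is conformal to $h_i$ with $ch_i\leq\bar h_i\leq Ch_i$, and $\bar h_i$ converges in $C^0$ to a smooth Ricci-flat metric $h_\infty$. Moreover $\|f_i\|_{W^{1,2}}\to0$ and $\inf_Mf_i\to0$.
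\end{prop}

\begin{proof}
Let $\lambda(h)$ be the first eigenvalue of $-\frac{4(n-1)}{n-2}\Delta_h+R_h$. By hypothesis $\lambda\leq0$ for all metrics, and $\lambda(h_i)\geq-C$. Let $\varphi_i>0$ be the first eigenfunction of $h_i$ with $\max\varphi_i=1$. Elliptic estimates give $\varphi_i\geq c$ and uniform $W^{2,p}$ bounds. The metric $\bar h_i=\varphi_i^{4/(n-2)}h_i$ has scalar curvature $\lambda(h_i)\varphi_i^{-4/(n-2)}\leq0$.

Write $g_i=c_i^2e^{2f_i}\bar h_i$, where $f_i$ has mean zero with respect to $\bar h_i$. By \eqref{log} we have $\int w_i^2\leq C$, so $c_i\leq C$ by Jensen's inequality. Integrating \eqref{conf} with background $\bar h_i$ gives
\[
\int_M|\nabla f_i|^2+|\lambda(h_i)|\leq C\delta_i\int_Mw_i^2\leq C\delta_i.
\]
Hence $f_i\to0$ in $W^{1,2}$. Formula \eqref{conf} also shows that $\Delta_{\bar h_i}f_i\leq C\delta_i$ on $\{f_i<0\}$. So $f_i^-=\max(-f_i,0)$ satisfies $\Delta_{\bar h_i}f_i^-\geq-C\delta_i$ weakly. By \cite[Theorem 8.17]{GT}, $\sup f_i^-\leq C(\|f_i\|_{L^2}+\delta_i)\to0$.

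By \cite{Anderson}, modulo diffeomorphisms a subsequence of $\bar h_i$ converges weakly in $W^{2,p}$, $p>n$, to a metric $h_\infty$. Since $\lambda(h_i)\to0$, we have $R_{h_\infty}=0$ almost everywhere. The function $\lambda$ is continuous on $W^{2,p}$ metrics, hence non-positive on them. It vanishes at $h_\infty$, where the eigenfunction is constant. The first eigenvalue is simple, so for every smooth symmetric tensor $k$,
\[
0=\frac d{dt}\Big|_{t=0}\lambda(h_\infty+tk)=-\fint_M\langle\Ric(h_\infty),k\rangle\,d\mu_{h_\infty}.
\]
Thus $h_\infty$ is Ricci-flat, and therefore smooth in harmonic coordinates. It is then isometric, by a $C^1$ diffeomorphism, to a smooth metric on $M$. Approximating this diffeomorphism by smooth ones completes the proof.
\end{proof}

\section{The volume estimate under the MinA condition}\label{sec:volume}

Let $P(E)$ be the perimeter of $E$ in the metric $g$, and $P(E;B)$ its part in $B$. We identify sets which differ by a null set, and $\de E$ denotes the support of the perimeter measure. We refer to \cite{Maggi} for the standard theory, including the inequality
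\begin{equation}\label{submod}
P(E\cup F)+P(E\cap F)\leq P(E)+P(F).
\end{equation}

\subsection{Peeling a region with small boundary}
This step works in all dimensions. We say that $E$ \emph{divides} a ball $B$ of radius $r$ if $|B\cap E|$ and $|B\setminus E|$ are both at least $c_0r^n$. Here $c_0(n,\Lambda)>0$ is the constant produced by the next proof.

\begin{lma}\label{peeling}
Assume {\bf(A)}, $w\geq\Lambda^{-1}$ and $\MinA(M,g)\geq\Lambda^{-1}$. There is $\ve_0(n,\Lambda)>0$ with the following property. Let $U$ be open with $|U|+P(U)\leq\ve_0$, let $Z\subset U$ be compact, and let $r_*>0$. Then there are sets $E_1\subset\dots\subset E_q$ with $P(E_k)\leq P(U)$ and a measure $\mu$ with $\mu(M)\leq P(U)$ such that, for $r_*\leq r\leq r_0$,
\begin{enumerate}
\item[(a)] $P(E_k)\leq P(F)+\mu(B(x,2r))$ whenever $E_k\triangle F\subset B(x,r)$;
\item[(b)] every ball $B(x,r)\subset Z$ is divided by some $E_k$.
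\end{enumerate}
\end{lma}

\begin{proof}
Choose $\sigma<r_*/10$ smaller than the distance from $Z$ to $M\setminus U$, and so small that $w$ varies by at most a factor $2$ on balls of radius $3\sigma$. Let $z_1,\dots,z_q$ be a maximal $\sigma$-separated subset of $Z$, and put $O_j=\overline B(z_j,\sigma)\subset U$. For $J\subset\{1,\dots,q\}$ define
\[
p(J)=\min\{P(E):|E|\leq|M|/2,\ O_j\subset E\text{ for all }j\in J\}.
\]
Then $p$ is monotone, $p(\emptyset)=0$ and $p(J)\leq P(U)$. If $\ve_0$ is small, the isoperimetric inequality shows that every minimizer has volume at most $|M|/8$. So the volume constraint is satisfied by the union of two minimizers, and by any modification of a minimizer in a ball of radius $r_0$. In particular \eqref{submod} gives
\[
p(J\cup J')+p(J\cap J')\leq p(J)+p(J').
\]

We now reorder the balls so that, with $J_k=\{1,\dots,k\}$, there are nested minimizers $E_k$ for $p(J_k)$ with $\de E_k\cap O_k\neq\emptyset$. Start with any minimizer $E_q$, and suppose that $E_k$ has been chosen. If $\de E_k$ missed all $O_j$ with $j\leq k$, it would be locally area minimizing. It would then be a non-empty closed minimal hypersurface of area at most $\ve_0<\Lambda^{-1}$, which is impossible. So it meets one of these balls, and we label that ball $O_k$. If $E'$ is a minimizer for $p(J_{k-1})$, then so is $E_{k-1}=E'\cap E_k$, by \eqref{submod}. This completes the induction.

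Put $\mu_k=p(J_k)-p(J_{k-1})\geq0$, and let $\mu$ have mass $\mu_k$ at $z_k$. Then $\mu(M)\leq P(U)$, and for every $J$,
\[
\sum_{k\in J}\mu_k\leq\sum_{k\in J}\big(p(J\cap J_k)-p(J\cap J_{k-1})\big)=p(J).
\]
To prove (a), take $J=\{j\leq k:O_j\cap B(x,r)=\emptyset\}$. Then
\[
P(F)\geq p(J)\geq\sum_{j\in J}\mu_j\geq P(E_k)-\mu(B(x,2r)).
\]

To prove (b), let $y\in\de E_j\cap O_j$. Comparing $E_j$ with $E_j\cup B(y,t)$ for $t<\sigma$ gives the standard density estimate $|B(y,\sigma)\setminus E_j|\geq c\sigma^n$. Hence $|B(z_j,2\sigma)\setminus E_k|\geq c\sigma^n$ for $j\geq k$, while $O_j\subset E_k$ for $j\leq k$. At least $c(r/\sigma)^n$ of the points $z_j$ lie in $B(x,r/2)$. Let $k$ be a median of their indices. Since the balls $B(z_j,2\sigma)$ have bounded overlap, $E_k$ divides $B(x,r)$.
\end{proof}

\subsection{Balls swept out by almost minimizing surfaces}
For the rest of this section $n=3$. The following is the main local estimate.

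\begin{prop}\label{key}
There are $K>1$ and $\rho,\tau\in(0,1)$, depending only on $\Lambda$, with the following property. Assume {\bf(A)} and {\bf(B)} with $\delta\leq\tau$. Let $B=B(x_0,\ell)$ with $\ell\leq\tau$, and let $E_1\subset\dots\subset E_q$ be sets of finite perimeter such that
\begin{enumerate}
\item[(a)] $P(E_k)\leq P(F)+\tau^2s(B)^2$ whenever $E_k\triangle F\subset100B$;
\item[(b)] every ball of radius $\rho\ell$ centred in $5B$ on which $w\geq m(B)$ is divided by some $E_k$.
\end{enumerate}
Then $|5B\cap\{w>Km(B)\}|\leq\frac12K^{-3}|B|$.
\end{prop}

The proof occupies this subsection and the next two. The constant $\tau\leq\min(\delta_0,r_0/200)$ is chosen last, and $c,C$ do not depend on $\rho$ or $\tau$. We rescale $h$ and $w$ so that $\ell=1$ and $m(B)=1$, and write $B_t=B(x_0,t)$. Lemma \ref{spheres} and the bounds on the first two terms of \eqref{log} are unchanged. By \eqref{doubling} and \eqref{depth}, we have $w\geq c$ on $B_{100}$ and $R_g\geq-C$. The sectional curvature of $h$ is bounded. By \eqref{log}, the rescaled function $V$ in \eqref{super} satisfies
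\begin{equation}\label{smallV}
\int_{B(x,r)}V\leq C\tau r\qquad\text{for }B(x,r)\subset B_{100}.
\end{equation}

We first replace the $E_k$ by sets with smooth stable boundary. Compare $E_k$ with $E_k\setminus B_t$, where $t\in(50,100)$ satisfies \eqref{goodsphere}. This gives $P(E_k;B_{50})\leq C$. Let $\zeta_k$ be the mollification of $2\chi_{E_k}-1$ at scale $\tau$ in a harmonic chart, and put $\psi_k=\tau\zeta_k$. On $B_{40}$ we have
\[
|\psi_k|+|\nabla\psi_k|\leq C,\qquad\psi_k\leq\psi_{k+1},\qquad\|\zeta_k-(2\chi_{E_k}-1)\|_{L^1}\leq C\tau.
\]
Let $F_k$ be the largest minimizer of $P(F)-\int_{F\cap B_{40}}\psi_k$ among all $F$ with $F\triangle E_k\subset B_{40}$. It exists because a union of minimizers is a minimizer, by \eqref{submod}. We call the sets $F_k$ \emph{leaves}. Their boundaries are smooth in $B_{40}$.

The leaves are nested. Indeed, if $k<l$, then $F_k\cap F_l$ competes with $F_k$, and \eqref{submod} together with $\psi_k\leq\psi_l$ shows that $F_k\cup F_l$ is a minimizer for the index $l$. Moreover, minimality and (a) give
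\[
\tau\int(\chi_{E_k}-\chi_{F_k})\zeta_k\leq P(E_k)-P(F_k)\leq\tau^2,
\]
so $|E_k\triangle F_k|\leq C\tau$. If $\tau$ is small compared with $\rho^3$, it follows that
\begin{equation}\label{hit}
\text{every ball in (b) meets the boundary of some leaf.}
\end{equation}

Below, $\nu$, $A$ and $H$ are the outer normal, second fundamental form and mean curvature with respect to $h$, and $\omega_\nu=\de_\nu\omega$.

\begin{lma}\label{leaf}
There is $\alpha(\Lambda)\in(0,\frac12]$ such that the following holds. Let $F$ be a leaf, $\Sigma=\de F\cap B_{40}$, and $d(y,x_0)+r\leq20$.
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(1)] $P(F;B(y,r))\leq Cs(y,r)^2$, and hence $|\Sigma\cap B(y,r)|\leq Cr^2$.
\item[(2)] If $y\in\Sigma$ and $W$ is a component of $B(y,r)\setminus\Sigma$ with $y\in\overline W$, then $|W|\geq cr^3$. Hence $|\Sigma\cap B(y,r)|\geq cr^2$ and $P(F;B(y,r))\geq cs(y,r)^2$.
\item[(3)] If $y\in\Sigma$ and $r'\leq r$, then $s(y,r')\leq C(r'/r)^\alpha s(y,r)$.
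\item[(4)] $\int_{\Sigma\cap B_{10}}(|A|^2+\omega_\nu^2)\leq C$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $\psi$ be the function $\psi_k$ associated with $F$.

(1) Compare $F$ with $F\setminus B(y,t)$, where $t\in(r,2r)$ satisfies \eqref{goodsphere}. The volume term is at most $Cr^3\leq Cs(y,r)^2$.

(2) Let $\theta(t)=t^{-3}|W\cap B(y,t)|$ and $r'\leq r$. Choose $t\in(r'/2,r')$ satisfying \eqref{goodsphere} for the radius $r'$, and such that $|W\cap\de B(y,t)|\leq Cr'^2\theta(r')$. Compare $F$ with $F\triangle(W\cap B(y,t))$. By H\"older's inequality,
\[
\int_{\de W\cap B(y,t)}w^2\leq\int_{W\cap\de B(y,t)}w^2+Cr'^3\theta(r')\leq Cs(y,r')^2\,\theta(r')^{3/4}.
\]
Thus $W\cap B(y,t)$ has $h$-perimeter at most $Cr'^2\theta(r')^{3/4}$. The isoperimetric inequality gives $\theta(r'/2)\leq C\theta(r')^{9/8}$. If $\theta(r)$ were small, iteration would give $\theta(2^{-j}r)\to0$. This is impossible, since $\Sigma$ is smooth at $y$. The area bounds follow from the relative isoperimetric inequality.

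(3) By (2), neither of the two components adjacent to $y$ is contained in $B(y,cr)$. So every sphere $\de B(y,t)$ with $t\leq cr$ meets both of them, and therefore contains a point $y'\in\Sigma$. Put $a(t)=P(F;B(y,t))$. By (2) at $y'$ and (1) at $y$,
\[
a(2t)-a(t/2)\geq cs(y',t/2)^2\geq cs(y,2t)^2\geq ca(2t).
\]
Iterating gives $a(r')\leq C(r'/r)^{2\alpha}a(r)$. Finally, $a(t)$ is comparable to $s(y,t)^2$.

(4) The $g$-mean curvature of $\Sigma$ is $\psi w^{-3}$, that is,
\begin{equation}\label{EL}
H+2\omega_\nu=\psi w^{-2}.
\end{equation}
Let $K_g$ and $K_h$ be the Gauss curvatures of $\Sigma$ in the two metrics. The second variation formula and the Gauss equation give, for $\varphi$ compactly supported in $\Sigma$,
\[
\int_\Sigma\Big(\tfrac12(R_g+|A_g|_g^2+H_g^2)-K_g+w^{-1}\de_\nu(\psi w^{-3})\Big)\varphi^2\,dA_g\leq\int_\Sigma|\nabla\varphi|^2.
\]
The form $|\mathring A|^2dA$, where $\mathring A$ is the trace-free part of $A$, is conformally invariant. By \eqref{EL} we have $w|\de_\nu(\psi w^{-3})|\leq C(1+|H|)$. Therefore
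\[
\frac12\int_\Sigma|\mathring A|^2\varphi^2\leq\int_\Sigma|\nabla\varphi|^2+\int_\Sigma K_g\varphi^2\,dA_g+C\int_\Sigma(w^2+|H|)\varphi^2.
\]
The Gauss equation for $h$ gives $\frac14H^2-\frac12|\mathring A|^2\leq K_h+C$, and we add one third of this inequality. The metric $\hat g=w^{3/2}h|_\Sigma$ satisfies $K_g\,dA_g+\frac13K_h\,dA_h=\frac43\hat K\,d\hat A$. Absorbing the term $|H|$ and using (1), we obtain for $0\leq\varphi\leq1$ supported in $B_{20}$,
\begin{equation}\label{stab}
c\int_\Sigma|A|^2\varphi^2\leq\int_\Sigma\Big(|\hat\nabla\varphi|^2+\frac43\hat K\varphi^2\Big)d\hat A+C.
\end{equation}

Choose $t_1\in(12,15)$ with $\de B_{t_1}$ transverse to $\Sigma$, and let $\Gamma$ be a component of $\Sigma\cap\overline B_{t_1}$. Let $d$ be the intrinsic $\hat g$-distance from $\Gamma$, and $\Gamma_t=\{d\leq t\}$. Since $\hat g\geq ch$, there is $t_0\geq c$ such that $\Gamma_{t_0}$ is a compact subset of $B_{20}$. Its $\hat g$-area is at most $C$, by (1). By the Fiala--Hartman inequality (\cite{Hartman}, \cite[Chapter 4]{SST}), the $\hat g$-length $l(t)$ of $\de\Gamma_t$ satisfies
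\[
l'(t)\leq2\pi\chi(\Gamma_t)-\int_{\Gamma_t}\hat K\,d\hat A
\]
in the sense of distributions. Here $\chi(\Gamma_t)\leq2$, because $\Gamma_t$ is connected. Take $\varphi=\xi(d)$, where $\xi$ is a fixed smooth non-increasing function equal to $1$ near $0$ and to $0$ near $t_0$. Then
\[
\int_\Sigma\hat K\varphi^2d\hat A=-\int_0^{t_0}(\xi^2)'\int_{\Gamma_t}\hat K\,d\hat A\,dt\leq4\pi-\int_0^{t_0}(\xi^2)''\,l\,dt\leq C.
\]
The Dirichlet energy of $\varphi$ is also bounded, so \eqref{stab} gives $\int_\Gamma|A|^2\leq C$.

Each component $\Gamma$ separates the ball $B_{t_1}$. So these components are the edges of a tree whose vertices are the components of $B_{t_1}\setminus\Sigma$. If $\Gamma$ meets $B_{10}$, both adjacent vertices have volume at least $c$, by (2). Hence at most $C$ components $\Gamma$ meet $B_{10}$. This bounds $\int_{\Sigma\cap B_{10}}|A|^2$, and \eqref{EL} then bounds the integral of $\omega_\nu^2$.
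\end{proof}

\subsection{The region between two flat leaves}
Let $N>1$ and $y\in\de F\cap B_6$. We call the leaf $F$ \emph{$N$-flat at $(y,r)$} if $Nr\leq1$ and
\[
\int_{\de F\cap(B(y,Nr)\setminus B(y,r/N))}(|A|^2+\omega_\nu^2)\leq N^{-1}.
\]
The next lemma says that $w$ cannot be large between two such leaves. It is essential that $C_1$ does not depend on $L$.

\begin{lma}\label{slab}
There is $C_1(\Lambda)$ such that for every $L\geq1$ there is $N(L,\Lambda)$ with the following property. Suppose $\tau\leq1/N$. Let $F^-\subset F^+$ be leaves which are $N$-flat at $(y^-,r)$ and $(y^+,r)$ respectively, where $y^\pm\in B(x,r)$. If $z\in B(x,r)$ and $B(z,r/L)\subset F^+\setminus F^-$, then
\[
m(z,r/L)\leq C_1m(x,r).
\]
\end{lma}

\begin{proof}
Fix $L$ and consider any sequence of such configurations, indexed by $i$, with $N\to\infty$. It suffices to bound the limit superior of $m(z,r/L)/m(x,r)$ along a subsequence by a constant depending only on $\Lambda$.

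Rescale so that $r=1$ and $m(x,1)=1$. In harmonic coordinates centred at $x$, the metrics $h_i$ converge to the Euclidean metric in $C^1_{loc}(\R^3)$. By Lemma \ref{leaf}(1),(4), flatness and the Cauchy--Schwarz inequality, for every fixed $t$,
\begin{equation}\label{L1}
\int_{\de F_i^\pm\cap B(0,t)}(|A|+|\omega_\nu|)\leq C(t+1)N^{-1/2}+CN^{-1}\to0.
\end{equation}
Pass to a subsequence so that $F_i^\pm\to F_\infty^\pm$ in $L^1_{loc}$ and $z_i\to z_\infty$, and so that the boundaries converge locally in the Hausdorff sense.

\begin{claim}
$F_\infty^\pm$ is a half-space, and $\de F_i^\pm$ converges to its boundary.
\end{claim}

We drop the sign, and write $\Sigma_i=\de F_i$ and $\Sigma_\infty$ for the Hausdorff limit. This limit is non-empty, since $y_i\in\Sigma_i$. By Lemma \ref{leaf}(1),(2), it is the support of the limit of the area measures, and $\mathcal H^2(\Sigma_\infty\cap B(0,t))\leq Ct^2$. Moreover, both $F_\infty$ and its complement have positive lower density at each point of $\Sigma_\infty$.

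As in \cite{Hutchinson}, push the area measure of $\Sigma_i$ forward by $y\mapsto(y,\nu(y))$, and let $\mathbf V$ be a limit measure on $\R^3\times S^2$. For $e\in\R^3$ and $\phi\in C^1_c(\R^3\times S^2)$, apply the divergence theorem on $\Sigma_i$ to the tangential part of $\phi(y,\nu)e$. By \eqref{L1},
\[
\int\nabla_y\phi\cdot\big(e-(e\cdot\nu)\nu\big)\,d\mathbf V=0.
\]
So $\mathbf V$ is invariant under the flow $(y,\nu)\mapsto(y+t(e-(e\cdot\nu)\nu),\nu)$, and $\Sigma_\infty$ is a union of planes. By the area bound there are finitely many. By the density bounds, $\chi_{F_\infty}$ jumps across every face of this arrangement.

Suppose that two of the planes meet in a line. Slice by the planes $\Pi_t$ orthogonal to this line, inside a fixed ball centred on it. By the coarea formula, the integral in $t$ of the total curvature of $\Sigma_i\cap\Pi_t$ is at most the integral of the Euclidean second fundamental form, which tends to zero. So for some $t$ and a subsequence, the slices have bounded length and total curvature tending to zero, and $F_i\cap\Pi_t\to F_\infty\cap\Pi_t$ in $L^1$. The slices consist of disjoint arcs, so in a smaller disc they converge to chords which do not cross. But the boundary of $F_\infty\cap\Pi_t$ contains two crossing segments, a contradiction.

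Hence the planes are parallel. Suppose that there are two consecutive ones, at distance $d$. Fix a point between them, and let $y_i'$ be a nearest point of $\Sigma_i$. For fixed large $t$, the component of $B(y_i',t)\setminus\Sigma_i$ containing the fixed point has $y_i'$ in its closure. For large $i$ it lies in a small neighbourhood of the slab between the two planes, because $\chi_{F_\infty}$ jumps across both. Its volume is therefore at most $Cdt^2$. This contradicts Lemma \ref{leaf}(2) when $t\gg d$, and proves the claim.

Since the two half-spaces are nested, $S=F_\infty^+\setminus F_\infty^-$ is a slab, and it contains $B(z_\infty,1/L)$. Multiply \eqref{super} by $\eta^2$, where $\eta\in C_c^1(\R^3)$, and integrate by parts on $S_i=F_i^+\setminus F_i^-$. This gives
\[
\int_{S_i}\eta^2|\nabla\omega_i|^2\leq C\int_{S_i}|\nabla\eta|^2+C\sum_\pm\int_{\de F_i^\pm}\eta^2|\omega_\nu|+C\int V\eta^2.
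\]
The last two terms tend to zero, by \eqref{L1} and \eqref{smallV}. By \eqref{log} and \eqref{doubling}, we may assume that $\omega_i\rightharpoonup\omega_\infty$ in $W^{1,2}_{loc}(\R^3)$, with $\|\omega_\infty\|_{W^{1,2}(B(0,2))}\leq C$. Thus $\int_S\eta^2|\nabla\omega_\infty|^2\leq C\int_S|\nabla\eta|^2$.

A slab has quadratic volume growth, so logarithmic cutoff functions show that $\omega_\infty$ equals a constant $\kappa$ on $S$. The plane through $z_\infty$ parallel to $S$ meets $B(0,2)$ in a disc of radius at least $1$. The trace inequality on this disc gives $|\kappa|\leq C$, independently of $L$. Finally,
\[
\log m(z_i,1/L)\leq\fint_{B(z_i,1/L)}\omega_i\to\kappa.\qedhere
\]
\end{proof}

\subsection{Higher integrability}

\begin{proof}[Proof of Proposition \ref{key}]
Put $p=2+\frac1{1-\alpha}\in(3,4]$. We will choose first $L\geq2$ and then an integer $J$. Let $N$ be given by Lemma \ref{slab}, and put $r_j=L^{-j}$ and $\rho=r_J$. Then choose $\tau\leq1/N$ so small that \eqref{hit} holds.

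Let $Y=B_6\cap\bigcup_k\de F_k$. For each $y\in Y$ fix a leaf $F_y$ with $y\in\de F_y$. Call an index $j\in\{0,\dots,J-1\}$ \emph{bad} for $y$ if $F_y$ is not $N$-flat at $(y,r_j)$. By Lemma \ref{leaf}(4), each $y$ has at most $N_1=N_1(L,\Lambda)$ bad indices. Group the points of $Y$ according to their set $T$ of bad indices. This splits $Y$ into at most $(J+1)^{N_1}$ sets $Y_T$.

Fix $T$. Let $X_j$ be a maximal $r_j$-separated subset of $Y_T$, and put
\[
Q_j=\sum_{y\in X_j}m(y,r_j)^p\,r_j^3.
\]
By \eqref{doubling}, $Q_0\leq C$ and $Q_{j+1}\leq C(L)Q_j$ for all $j$. We claim that
\begin{equation}\label{step}
Q_{j+1}\leq C_2Q_j\quad\text{if }j\notin T,
\end{equation}
where $C_2$ depends only on $\Lambda$.

Fix $y\in X_j$, and write $r=r_j$ and $m=m(y,r)$. Call the points $z\in X_{j+1}\cap B(y,r)$ the children of $y$, and put $m_z=m(z,r/L)$. Every point of $X_{j+1}$ is a child of some $y$, and each $y$ has at most $CL^3$ children. Let $F^-$ and $F^+$ be the smallest and largest of the leaves $F_z$ of the children.

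If $B(z,r/L)$ meets neither $\de F^-$ nor $\de F^+$, then it lies in $F^+\setminus F^-$, because $F^-\subset F_z\subset F^+$. Lemma \ref{slab} gives $m_z\leq C_1m$. These children contribute at most $Cm^pr^3$ to $Q_{j+1}$.

For every other child, Lemma \ref{leaf}(2) and \eqref{doubling} show that $\de F^-$ or $\de F^+$ has $g$-area at least $cm_z^2(r/L)^2$ in $B(z,2r/L)$. These balls have bounded overlap and lie in $B(y,3r)$. So Lemma \ref{leaf}(1) gives $\sum m_z^2(r/L)^2\leq Cm^2r^2$. Lemma \ref{leaf}(3), applied to $F_z$, gives $m_z\leq CL^{1-\alpha}m$. These children therefore contribute at most
\[
CL^{(p-2)(1-\alpha)-1}m^pr^3=Cm^pr^3.
\]
This proves \eqref{step}.

It follows that $Q_J\leq C(L)C_2^J$ for each $T$. The sum of $Q_J$ over all $T$ is then at most $C(L)(2C_2)^J$. Put $\lambda=\rho^{-1/2}=L^{J/2}$, and fix $L$ so large that $2C_2\leq L^{(p-3)/4}$. Then this sum is at most $C(L)\lambda^{(p-3)/2}$.

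Let $G=\{x\in B_5:m(x,\rho)>\lambda\}$. If $x\in G$, then $B(x,\rho)$ meets $Y$, by \eqref{hit}. So $x\in B(y,2\rho)$ for a point $y$ of one of the sets $X_J$, and $m(y,\rho)\geq c\lambda$ by \eqref{doubling}. Hence
\[
|G|\leq C(L)\lambda^{-(p+3)/2}.
\]
If $x\in B_5\setminus G$, then $\fint_{B(x,\rho)}\omega\leq\log\lambda+C$ by \eqref{log}. So for a suitable $C_3(\Lambda)\geq1$, the inequality $w(x)>C_3\lambda$ forces $\omega(x)-\fint_{B(x,\rho)}\omega>1$. By the Poincar\'e inequality, this last event has measure at most $C\rho^2\int_{B_{10}}|\nabla\omega|^2\leq C\lambda^{-4}$. Altogether,
\[
|B_5\cap\{w>C_3\lambda\}|\leq C(L)\lambda^{-(p+3)/2}+C\lambda^{-4}.
\]
Both exponents are less than $-3$. So the proposition holds with $K=C_3\lambda$ once $J$ is large.
\end{proof}

\subsection{The global estimate}

\begin{prop}\label{volume}
Let $n=3$. Assume {\bf(A)}, {\bf(B)}, $w\geq\Lambda^{-1}$ and $\MinA(M,g)\geq\Lambda^{-1}$. There is $\ve_1(\Lambda)>0$ such that if $U$ is open, $\delta+|U|+P(U)\leq\ve_1$, and $Z=\{w\geq\lambda_0\}\subset U$, then
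\[
\Vol_g(Z)\leq C\big(\lambda_0^3|U|+P(U)\big).
\]
\end{prop}

\begin{proof}
Let $K,\rho,\tau$ be as in Proposition \ref{key}. Put $\lambda_k=K^k\lambda_0$ and $U_k=\{w>\lambda_k\}$. Only finitely many $U_k$ are non-empty. For $x\in\overline U_{k+1}$, consider the largest open ball $B\subset U_k$ centred at $x$. It has $m(B)=\lambda_k$, and its radius is at most $\tau$ if $\ve_1$ is small. By compactness and the Vitali covering lemma, there is a finite disjoint family $\mathcal B_k$ of such balls for which the balls $5B$ cover $U_{k+1}$.

Apply Lemma \ref{peeling} with $r_*$ equal to $\rho$ times the smallest radius that occurs. Call $B\in\mathcal B_k$ \emph{heavy} if $\mu(200B)>\tau^2s(B)^2$. Every other ball satisfies the hypotheses of Proposition \ref{key}. Hence
\[
\lambda_{k+1}^3|U_{k+1}|\leq\frac12\lambda_k^3|U_k|+C\sum_{B\in\mathcal B_k\text{ heavy}}s(B)^3.
\]
Summing over $k$ and using the definition of heavy balls gives
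\[
\Vol_g(Z)\leq C\lambda_0^3|U|+C\int_M\sum_k\sum_{B\in\mathcal B_k,\ x\in200B}s(B)\,d\mu(x).
\]

Fix $x$ and a dyadic number $r$. Consider the balls in the double sum whose radius lies in $[r,2r)$. By \eqref{doubling}, $m(B)$ is comparable to $m(x,r)$ for each of them. So only boundedly many $k$ occur, and by disjointness there are boundedly many balls for each $k$. By \eqref{depth}, the double sum is at most
\[
C\sum_{r\leq r_0\text{ dyadic}}s(x,r)\leq C\int_0^{r_0}m(x,t)\,dt\leq C.
\]
Since $\mu(M)\leq P(U)$, the proof is complete.
\end{proof}

\section{Stability of the torus}\label{sec:stability}

We will use the theorem of Allen--Perales--Sormani \cite{APS}: if metrics on a closed oriented manifold satisfy $g_i\geq(1-o(1))g_\infty$, $\diam(g_i)\leq C$ and $\Vol(g_i)\to\Vol(g_\infty)$, then $g_i\to g_\infty$ in the volume preserving intrinsic flat sense.

We identify each $M_i$ with $M=\mathbb{T}^n$, which carries no metric of positive scalar curvature. Whenever the diameters of $g_i$ are bounded, Proposition \ref{limit} applies, and $(M,h_\infty)$ is a flat torus by Bochner's theorem. We may assume that $c_i\to c_\infty\geq0$. If $c_\infty>0$, put $g_\infty=c_\infty^2h_\infty$. Then there are functions $v_i=(1+o(1))e^{f_i}$ such that
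\begin{equation}\label{below}
(1-o(1))g_\infty\leq g_i\leq v_i^2g_\infty,\qquad v_i\to1\text{ in measure}.
\end{equation}
Let $d_i$ and $d_\infty$ be the distance functions of $g_i$ and $g_\infty$.

\begin{proof}[Proof of Theorem \ref{integrable}]
In case (b), $w_i$ is bounded in $L^p$ with $p=\frac{n-2}2p_0>n$. Since $|\nabla d_i(x,\cdot)|\leq w_i$, Morrey's inequality shows that the $d_i$ are uniformly bounded and uniformly H\"older continuous (compare \cite{AllenLp}). So (b) implies (a).

Assume (a). If $c_\infty=0$, then $w_i\to0$ in measure, and uniform integrability would give $\Vol(g_i)\to0$. So $c_\infty>0$. Uniform integrability now gives $\Vol(g_i)\to\Vol(g_\infty)$, and \cite{APS} applies.

In case (b), $g_i\to g_\infty$ in measure with a bound in $L^{p/2}$, which gives the $L^q$ convergence. Let $d$ be a uniform limit of the $d_i$. By \eqref{below}, $d\geq d_\infty$. Since $v_i\to1$ in $L^1$, we also have $|\nabla d(x,\cdot)|_{g_\infty}\leq1$, so $d=d_\infty$. The volume forms converge in $L^1$, and measured Gromov--Hausdorff convergence follows.
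\end{proof}

\begin{rem}
This proof works on any closed oriented manifold which admits no metric of positive scalar curvature. The limit is then Ricci-flat.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
We divide the proof into four steps.

\medskip
\noindent{\bf Step 1.} $c_\infty>0$.

Fix a foliation of $(M,h_\infty)$ by parallel flat subtori of codimension one. By minimizing area in their homology class, we see that each has $g_i$-area at least $\Lambda^{-1}$. If $n=3$, then $f_i$ has bounded $W^{1,2}$ norm on one of them. Its area is then at most $Cc_i^2$ by Trudinger's inequality, so $c_\infty>0$. If $n\geq4$, averaging over the subtori gives $\int w_i^{n-1}\geq c$. If $c_\infty=0$, then $w_i\to0$ in measure. Since $w_i$ is bounded in $L^n$, we would get $\int w_i^{n-1}\to0$, a contradiction.

Thus \eqref{below} holds, and after enlarging $\Lambda$ we have $w_i\geq\Lambda^{-1}$. By the coarea formula, there are regular values $t_i\in(1,2)$ such that $U_i=\{f_i>t_i\}$ has $|U_i|+|\de U_i|\to0$. Outside $U_i$ we have $w_i<\lambda_0$ for a fixed $\lambda_0$. In particular, the $g_i$-perimeter $P(U_i)$ tends to zero.

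\medskip
\noindent{\bf Step 2.} The case $n=3$.

By Proposition \ref{volume}, $\Vol_{g_i}(\{w_i\geq\lambda_0\})\to0$. Dominated convergence on the complement gives $\Vol(g_i)\to\Vol(g_\infty)$. The conclusion follows from \eqref{below} and \cite{APS}.

\medskip
In the remaining steps $n\geq4$. Then $v_i$ is bounded in $L^n$, and $v_i\to1$ in $L^1$.

\medskip
\noindent{\bf Step 3.} We have
\begin{equation}\label{nobubble}
\lim_{r\to0}\ \limsup_{i\to\infty}\ \sup_{x\in M,\ t\leq r}\ t\fint_{B(x,t)}v_i=0.
\end{equation}

Let $B=B(x,t)$ with $t\leq r\leq r_0$. If $\overline B\subset U_i$, Lemma \ref{peeling} provides a set of perimeter at most $P(U_i)$ which divides $B$. The relative isoperimetric inequality then gives $s(B)^{n-1}\leq CP(U_i)$. Otherwise $s(B)\leq\lambda_0r$. By \eqref{log}, for every $a>1$ the set $\{w_i>am(B)\}$ occupies at most the fraction $C(\log a)^{-2}$ of $B$. By the Cauchy--Schwarz inequality and \eqref{log} again,
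\[
t\fint_Bw_i\leq a\,s(B)+\frac C{\log a}.
\]
This proves \eqref{nobubble}. Since $h_i$ and $g_\infty$ are uniformly equivalent, \eqref{nobubble} also holds for balls of $g_\infty$. We use this metric from now on.

\medskip
\noindent{\bf Step 4.} Intrinsic flat convergence.

Let $\phi$ be $1$-Lipschitz for $d_i$, so that $|\nabla\phi|\leq v_i$. Let $\phi_r(x)$ be its average over $B(x,r)$. With $\mathcal M$ the Hardy--Littlewood maximal operator, the Poincar\'e inequality and translation invariance give
\[
|\phi-\phi_r|\leq Cr\,\mathcal Mv_i,\qquad|\nabla\phi_r|\leq1+Cr^{-n}\|v_i-1\|_{L^1}.
\]
Choose $r_i\to0$ with $r_i^{-n}\|v_i-1\|_{L^1}\to0$, and put $G_i=\{\mathcal Mv_i\leq r_i^{-1/2}\}$. Then $|M\setminus G_i|\to0$. Taking $\phi=d_i(x,\cdot)$ and using \eqref{below}, we find $\ve_i\to0$ such that $|d_i-d_\infty|<\ve_i$ on $G_i\times G_i$.

Join $(M,d_i)$ to $(M,d_\infty)$ by declaring the distance from $x$ in the first space to $y$ in the second to be
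\[
\inf_{z\in G_i}\big(d_i(x,z)+\ve_i+d_\infty(z,y)\big).
\]
Glue all these spaces along $(M,d_\infty)$, and embed the result isometrically in $\ell^\infty$. We obtain isometric embeddings $\iota_i$ of $(M,d_i)$ and $\iota$ of $(M,d_\infty)$, with uniformly bounded images, such that $\|\iota_i-\iota\|\leq\ve_i$ on $G_i$.

By Wenger's theorem \cite[Theorem 1.4]{Wenger}, a weakly convergent sequence of integral cycles of bounded mass in a Banach space converges in the flat norm. So it suffices to show that $\iota_{i\#}[M]\to\iota_\#[M]$ weakly. Let $\pi_0,\dots,\pi_n$ be Lipschitz functions on $\ell^\infty$, and put $a_{k,i}=\pi_k\circ\iota_i$ and $a_k=\pi_k\circ\iota$. We must show that $\Omega(a_{0,i},\dots,a_{n,i})\to\Omega(a_0,\dots,a_n)$, where
\[
\Omega(a_0,\dots,a_n)=\int_Ma_0\,da_1\wedge\dots\wedge da_n.
\]
The functions $a_{k,i}$ are bounded in $L^\infty\cap W^{1,n}$ and converge to $a_k$ in $L^1$. Their gradients are bounded by a fixed multiple of $v_i$. So the Poincar\'e inequality and \eqref{nobubble} control their mean oscillation on small balls, and $a_{k,i}-a_k\to0$ in $BMO$. The Jacobian estimate of Coifman--Lions--Meyer--Semmes \cite{CLMS}, localized by a partition of unity, states that
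\[
|\Omega(b_0,\dots,b_n)|\leq C\big(\|b_0\|_{BMO}+\|b_0\|_{L^1}\big)\prod_{k=1}^n\|b_k\|_{W^{1,n}}.
\]
The form $\Omega$ is multilinear, and it is alternating by Stokes' theorem. Replacing $a_{k,i}$ by $a_k$ one index at a time gives the required convergence.
\end{proof}

\section{Loss of volume in higher dimensions}\label{sec:example}

For $n\geq4$ a line has codimension at least three, so a superharmonic function can blow up along it like a power. This allows volume to concentrate along a segment.

\begin{proof}[Proof of Theorem \ref{example}]
Use coordinates $(x,y)\in[-\frac12,\frac12]^{n-1}\times[-\frac12,\frac12]$ on the torus, and put $\rho=|x|$. Fix $\beta\in(\frac{n-1}n,1)$ and $\gamma=\frac{n-2}2\beta$. Since $n\geq4$, we have $\gamma<n-3$. Let $\zeta:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-\frac18,\frac18]$, and supported in $[-\frac14,\frac14]$. For large $N$, $b=N^{-2}$ and $0<\sigma\leq b$, put
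\begin{gather*}
u=1+\chi(y)U(\rho),\qquad\chi(y)=\zeta(y)e^{-Ny^2},\\
U(\rho)=\zeta(\rho/b)\,b^{\gamma+3}(\rho^2+\sigma^2)^{-\gamma/2}.
\end{gather*}
Let $g=u^{4/(n-2)}(dx^2+dy^2)=w^2(dx^2+dy^2)$. Below, constants depend only on $n$, $\beta$ and $\zeta$, and $o(1)$ refers to $N\to\infty$.

\smallskip
\emph{Volume.} For $\sigma=b$ the volume is $1+o(1)$. For $\sigma\leq b/8$, the region $\{\rho\leq\sigma,\ |y|\leq1/N\}$ has volume at least $cN^{-C}\sigma^{n-1-n\beta}$, and the exponent of $\sigma$ is negative. So we can choose $\sigma\in[N^{-C},b]$ with $\Vol(g)=2$. Then $\sup U\leq N^C$, and hence
\begin{equation}\label{chi}
|\chi'|U\leq N\chi U+o(1),\qquad|\chi''|U\leq CN^2\chi U+o(1).
\end{equation}
Indeed, the terms involving derivatives of $\zeta(y)$ carry a factor at most $e^{-N/64}$.

\smallskip
\emph{Scalar curvature.} For $\rho\leq b/8$,
\[
\Delta_xU=-\gamma\,\frac{(n-3-\gamma)\rho^2+(n-1)\sigma^2}{(\rho^2+\sigma^2)^2}\,U\leq-cN^4U.
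\]
For $\rho\geq b/8$ we have $U+b|U'|+b^2|\Delta_xU|\leq Cb^3$. In both regions, \eqref{chi} gives $\Delta u\leq o(1)$. Since $u\geq1$, it follows that $R_g\geq-o(1)$.

\smallskip
\emph{Distances.} We have $1\leq w\leq C(1+\rho^{-\beta})$, and $w=1$ for $\rho\geq b/4$. So every point is within $g$-distance $Cb^{1-\beta}$ of $\{\rho\geq b\}$. Any two points of this set can be joined inside it by a path whose length exceeds their flat distance by $O(b)$. Hence the distance functions converge uniformly to the flat one.

\smallskip
\emph{Minimal hypersurfaces.} The metric is flat outside $S=\{\rho\leq b/4,\ |y|\leq1/4\}$. Let $\Sigma$ be a closed minimal hypersurface. If $\Sigma$ has a point at flat distance at least $1/10$ from $S$, then its area is at least $c(n)>0$ by the monotonicity formula. We show that this is always the case.

Otherwise $\Sigma$ lies in the interior of the fundamental cube. We use the maximum principle for strictly mean convex barriers, which also holds for singular $\Sigma$ \cite{White}. The cylinders $\{\rho=t\}$ with $t>b/4$ are strictly mean convex, so $\Sigma\subset\{\rho\leq b/4\}$. Let $y_0$ be the maximum of $y-\sqrt{b^2-\rho^2}$ on $\Sigma$. At a maximum point, $\Sigma$ touches the Euclidean sphere of radius $b$ centred at $(0,y_0)$ from the inside. With $\omega=\log w$, the $g$-mean curvature of this sphere is
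\[
\frac{n-1}{bw}\big(1+\rho\,\de_\rho\omega+(y-y_0)\,\de_y\omega\big).
\]
We have $\rho U'\geq-\gamma U-Cb^3$, so $\rho\,\de_\rho\omega\geq-\beta-o(1)$. By \eqref{chi}, $|(y-y_0)\de_y\omega|\leq2Nb=o(1)$. Since $\beta<1$, the sphere is strictly mean convex for large $N$, a contradiction. Hence $\MinA\geq c(n)$.

\smallskip
Letting $N\to\infty$ gives the sequence $g_i$. By \cite[Theorem 3.20]{SW}, any intrinsic flat limit embeds isometrically in the Gromov--Hausdorff limit, which has volume $1$. It therefore cannot be a flat torus of volume $2$.
\end{proof}

\end{document}
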